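\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\renewcommand{\P}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Effective Divisors on Hilbert Schemes of Points on Irrational Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
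We give a closed formula for the boundary of the effective cone of the Hilbert scheme of $n$ points on a conic bundle over a curve of positive genus. If the surface has no negative section, the formula is exact for large $n$ in every relatively nef direction of negative canonical degree. This part of the boundary is polyhedral, is spanned by interpolation divisors, and is cut out by free rational curves. We show that the range is sharp: on $C\times\P^1$ with $C$ of genus at least two, sums of interpolation divisors on the predicted boundary become big at the limit of the range.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective surface over $\C$ and let $X^{[n]}$ be its Hilbert scheme of $n$ points. A divisor class $D$ on $X$ induces a class $D_n$ on $X^{[n]}$, and $E$ denotes $-\frac12$ times the class of the locus of nonreduced subschemes. A basic problem in the birational geometry of $X^{[n]}$ is to decide for which $D$ the class $D_n+E$ is pseudo-effective. For toric surfaces, Cavey \cite{Ca1} used Newton-Okounkov bodies to give necessary conditions that are uniform in $n$, and conjectured that they are sufficient for $\P^2$ and the ruled surfaces over $\P^1$. In this paper we give a necessary and sufficient condition for ruled surfaces over curves of positive genus and their blowups, in a range governed by the canonical class $K$ of $X$.\\

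Let $C$ be a smooth projective curve of genus $g\geq1$ and let $\pi:X\to C$ be a \textit{conic bundle}: the blowup of a $\P^1$-bundle at $k\geq0$ points in distinct fibers. We write $F$ for the class of a fiber and $R_j+R_j'$, $j=1,\dots,k$, for the singular fibers. A real class $D$ is \textit{$\pi$-nef} if it is nonnegative on all components of fibers. If moreover $D\cdot F>0$, we set
\[ \delta(D)=\min\left\{\frac{-K\cdot D}{2\,D\cdot F},\ \min_\Sigma\frac{D\cdot\Sigma}{D\cdot F}-(g-1)\right\}, \]
where $\Sigma$ runs over the sections of $\pi$. If no section has negative self-intersection, the minimum is always the first term, so $\delta(D)>0$ means exactly $K\cdot D<0$. This is the case for $C\times\P^1$, and for the blowup of any other semistable $\P^1$-bundle at any number of general points (Example \ref{general}).\\

The answer involves two continuous piecewise linear functions. Let $\varphi$ be the function on $\R_{\geq0}$ that is linear between consecutive integers, and let $\psi$ be the function on $\R_{\geq0}^2$ that is linear on the triangles cut out by the lines $x\in\Z$, $y\in\Z$, $x+y\in\Z$, with values
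\[ \varphi(x)=\frac1{x+1},\qquad \psi(x,y)=\frac{xy}{x+y+1}\qquad\text{at integer points.} \]

\begin{theorem}\label{main}
Let $X$ be a conic bundle over a curve of genus $g\geq1$, and let $\epsilon>0$. There is an $n_0$ with the following property. For all $n\geq n_0$ and all $\pi$-nef real classes $D$ with $D\cdot F>0$ and $\delta(D)\geq\epsilon$, the class $D_n+E$ is pseudo-effective if and only if
\begin{equation}\label{ineq}
-K\cdot D+2(g-1)(D\cdot F-1)\ \geq\ 2n\,\varphi(D\cdot F)-\sum_{j=1}^k\psi(D\cdot R_j,\,D\cdot R_j').
\end{equation}
When equality holds, $D_n+E$ is a nonnegative combination of interpolation divisors, and has degree zero on a free rational curve.
\end{theorem}

This is proved in Section \ref{proofsection}. If the degrees of $D$ on the components of fibers are integers, then \eqref{ineq} says that $\chi(D)\geq n$, where $\chi$ is the Riemann-Roch polynomial. The boundary is therefore a polyhedral hypersurface inscribed in the quadric $\chi(D)=n$. The N\'eron-Severi space of $X^{[n]}$ also contains classes pulled back from the Jacobian of $C$, and our rational curves give facets of the full cone.

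\begin{corollary}\label{facets}
There is a constant $c>0$ such that, for all large $n$, the pseudo-effective cone of $X^{[n]}$ has at least $c\,n^{(k+1)/2}$ faces of codimension one that are orthogonal to free rational curves.
\end{corollary}

It is natural to ask whether interpolation divisors continue to give the boundary when $K\cdot D$ is no longer negative. They do not, and Theorem \ref{main} already fails if $\delta(D)\geq\epsilon$ is weakened to $\delta(D)>0$.

\begin{theorem}\label{sharp}
Let $X=C\times\P^1$ with $g\geq2$. Let $n=ja(a+1)$ for integers $a\geq2$ and $1\leq j\leq g-1$, and let $D$ be the class with $D\cdot F=a-\frac12$ for which \eqref{ineq} is an equality. Then $D_n+E$ is big. For $j=g-1$ this class has $K\cdot D=-4(g-1)<0$.
\end{theorem}

This is proved in Section \ref{examples}. It parallels the classical fact that the theta class on the symmetric power $C^{(n)}$ is big exactly when $n\leq g$.\\

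Effective cones of Hilbert schemes are known for $\P^2$ by Huizenga \cite{Hu}, following \cite{ABCH}, and for K3 and abelian surfaces by \cite{BM} and \cite{Yo}. For other rational surfaces see \cite{BC}, \cite{Ry}, \cite{Ca1} and \cite{Ca2}. We are not aware of earlier computations for irrational ruled surfaces. We do not determine the cone where $\delta\leq0$, and we do not address the conjecture of \cite{Ca1}. The hypothesis $g\geq1$ is used in two essential ways: $C$ has semistable bundles of every slope, and it has \'etale covers of large degree.\\

The idea of producing moving curves by varying the matrix in a resolution of $\cI_Z$ comes from \cite{Hu} and \cite{CHW}. Our resolutions are relative versions of the Gaeta-type resolutions of Coskun and Huizenga \cite{CH1}, \cite{CH2}. There the entries of the matrix are sections of globally generated bundles, and a Bertini theorem applies. That argument works here only when $\delta(D)$ is large. For small $\delta(D)$ the relevant bundle has far fewer sections than its rank. We handle this by building almost all of the matrix from line bundles on one fixed \'etale cover of $X$, and concentrating the remaining positivity in a thin border, to which a Bertini argument does apply.\\

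\textit{Conventions:} We work over $\C$, and classes of divisors are numerical. For a real vector $t$ we write $|t|=\sum_j|t_j|$. For a bundle $V$ on a curve, $\mu_{\min}(V)$ is the least slope of a quotient bundle.

\section{Background}

\subsection{Conic Bundles}\label{conic}

Choose a section $\Sigma_0$ disjoint from the curves $R_j$. Then $\Sigma_0,F,R_1,\dots,R_k$ is a basis for the lattice of integral classes. The class $D=\alpha\Sigma_0+bF-\sum m_jR_j$ has
\begin{equation}\label{coords}
D\cdot F=\alpha,\qquad D\cdot R_j=m_j,\qquad K\cdot D=\alpha\,K\cdot\Sigma_0-2b+\textstyle\sum m_j,
\end{equation}
so these intersection numbers are linear coordinates on $N^1(X)_\R$. Adjunction for $\Sigma_0$ and Riemann-Roch give
\begin{align}
D^2&=-\alpha\,K\cdot D+2(g-1)\alpha^2+\textstyle\sum m_j(\alpha-m_j),\label{square}\\
2\chi(D)&=-(\alpha+1)K\cdot D+2(g-1)(\alpha^2-1)+\textstyle\sum m_j(\alpha-m_j).\label{chi}
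\end{align}

For a $\pi$-nef class $h$ with $h\cdot F=1$, put $t(h)=(h\cdot R_j)_j\in[0,1]^k$. For $t\in[0,1]^k$ and a section $\Sigma$, define
\[ w_t(\Sigma)=\Sigma^2+|t-t(\Sigma)|,\qquad \nu_X(t)=\min\{0,\ \min_\Sigma w_t(\Sigma)\}. \]
Since $t(\Sigma)\in\{0,1\}^k$, the function $t\mapsto w_t(\Sigma)$ is affine on the cube. Self-intersections of sections are bounded below, so $\nu_X$ is finite, and $|\nu_X(t)-\nu_X(t')|\leq|t-t'|$. Applying \eqref{square} to $h$ and to $h-\Sigma$ gives $2(h\cdot\Sigma-g+1)=-K\cdot h+w_{t(h)}(\Sigma)$. Therefore
\begin{equation}\label{delta}
2\delta(h)=-K\cdot h+\nu_X(t(h)).
\end{equation}
Applying \eqref{square} to the difference of two distinct sections gives
\begin{equation}\label{two}
0\leq2\,\Sigma\cdot\Sigma'=\Sigma^2+\Sigma'^2+|t(\Sigma)-t(\Sigma')|\leq w_t(\Sigma)+w_t(\Sigma').
\end{equation}

We call a line bundle $\Lambda$ \textit{linear} if it is $\pi$-nef and $\Lambda\cdot F=1$. Contracting the components of fibers on which $\Lambda$ is trivial produces the projectivization of the rank two bundle $V=\pi_*\Lambda$, and $\Lambda$ is the pullback of $\Oo(1)$. The degree of $V$ is $\Lambda^2$, and its quotient line bundles have the degrees $\Lambda\cdot\Sigma$. Hence
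\begin{equation}\label{mumin}
H^i(X,\Lambda)=H^i(C,V),\qquad\chi(\Lambda)=-K\cdot\Lambda,\qquad\mu_{\min}(V)=g-1+\delta(\Lambda).
\end{equation}
The inverse of a linear bundle has no cohomology on any fiber. A line bundle of degree $0$ on $F$ and of degree $-1$, $0$ or $1$ on each $R_j$ has $h^0=1$ and $h^1=0$ on every fiber.

\subsection{Vector Bundles on Curves}\label{curves}

We use the following facts about a smooth projective curve $C$ of genus $g\geq1$.
\begin{enumerate}
\item[(V1)] The stack of bundles of a given rank and degree is smooth and irreducible, and the semistable bundles form a dense open substack.
\item[(V2)] (Faltings \cite{Fa}, see also \cite{LP}.) A bundle $B$ is semistable if and only if $H^*(B\otimes W)=0$ for some bundle $W\neq0$. Fix the rank and degree of $B$, and let $W$ vary with fixed large, sufficiently divisible rank and fixed determinant, subject to $\chi(B\otimes W)=0$. The theta functions with zero loci $\{B\mid H^0(B\otimes W)\neq0\}$ are sections of one ample line bundle on the moduli space of semistable bundles, and have no common zero.
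\item[(V3)] (Raynaud \cite[\S1]{Ra}.) If $V$ is semistable of rank two and $\chi(V)\geq0$, then $H^1(V\otimes\xi)=0$ for general $\xi\in\Pic^0(C)$.
\end{enumerate}

\begin{lemma}\label{gg}
If $V$ has rank two and $\mu_{\min}(V)\geq g+1$, then for general $\xi\in\Pic^0(C)$ the bundle $V\otimes\xi$ is globally generated and has $H^1=0$.
\end{lemma}

\begin{proof}
Let $Y_i\subseteq\Pic^{-i}(C)$ be the closed set where $H^1(V\otimes\xi)\neq0$. Then $Y_2$ is a proper subset. This follows from (V3) if $V$ is semistable, and otherwise $V$ is an extension of line bundles of degree at least $g+1$. We have $Y_1-C\subseteq Y_2$. If $Y_1$ had a component $T$ of dimension at least $g-1$, the translates $T-y$ for $y\in C$ would all coincide. Then $T$ would be invariant under $\Pic^0(C)$, which is impossible. So $Y_1+C\neq\Pic^0(C)$. Any $\xi$ outside $Y_1+C$ has $H^1(V\otimes\xi(-y))=0$ for all $y$, which gives both claims.
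\end{proof}

\subsection{Hilbert Schemes of Points on Surfaces}\label{hilb}

The variety $X^{[n]}$ is smooth and irreducible of dimension $2n$ \cite{Fo1}, with canonical class $K_n$. For $n\geq2$ we have
\[ N^1(X^{[n]})_\R=N^1(X)_\R\oplus\R E\oplus N^1(\Pic^n(C))_\R, \]
where the last summand is pulled back by the Albanese map (see \cite{Fo2}). A bundle $V$ of rank $r$ on $X$ determines a tautological bundle $V^{[n]}$, with fibers $H^0(V|_Z)$ and first Chern class $c_1(V)_n+rE$. If $H^*(\cI_Z\otimes V)=0$ for some $Z$, then the determinant of $H^0(V)\otimes\Oo\to V^{[n]}$ is a section of $\det V^{[n]}$ that is nonzero exactly at such $Z$. Its zero locus is called an \textit{interpolation divisor}.\\

A nonconstant map $\gamma:\P^1\to X^{[n]}$ is \textit{free} if the pullback of the tangent bundle is nef. The deformations of a free curve dominate $X^{[n]}$, so pseudo-effective classes are nonnegative on it. A free curve has $-K_n\cdot\gamma\geq2$, and every rational curve through a very general point is free \cite[II.3]{Ko}.\\

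Let $\cA,\cB$ be bundles on $X$ of ranks $a$ and $a+1$, and put $L=\det\cB\otimes\det\cA^{-1}$. We call a map $\cA\to\cB$ \textit{regular} if it has rank $a$ outside a finite set. By the Hilbert-Burch theorem it then gives an exact sequence
\begin{equation}\label{HB}
0\to\cA\to\cB\to\cI_Z\otimes L\to0
\end{equation}
with $Z$ finite. A \textit{regular pencil} is a map $\cA\boxtimes\Oo(-1)\to\cB\boxtimes\Oo$ on $X\times\P^1$ that is regular over every point of $\P^1$.

\begin{lemma}\label{degree}
A regular pencil defines a map $\gamma:\P^1\to X^{[n]}$, where $n$ is the length of $Z$. For every real class $D$,
\begin{align*}
(D_n+E)\cdot\gamma&=a\,\chi(\cB(D-L))-(a+1)\,\chi(\cA(D-L)),\\
D_n\cdot\gamma&=D\cdot c_1(\sHom(\cA,\cB)).
\end{align*}
\end{lemma}

\begin{proof}
The degeneracy scheme $\mathcal Z\subseteq X\times\P^1$ is Cohen-Macaulay of codimension two and finite over $\P^1$, hence flat. Its ideal is the cokernel of the injection
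\[ \cA(-L)\boxtimes\Oo(-a-1)\to\cB(-L)\boxtimes\Oo(-a). \]
For integral $D$, the degree of $\gamma^*\Oo(D)^{[n]}$ is minus the degree of the derived pushforward of $\cI_{\mathcal Z}(D)$ to $\P^1$. This gives the first formula, which extends to real $D$ because both sides are polynomial. The second formula is its linear part.
\end{proof}

\section{The Boundary Polyhedron}\label{cells}

Fix $n$. Let $\mathcal S_n$ be the set of $\pi$-nef classes for which \eqref{ineq} is an equality. By \eqref{coords}, it is the graph of a piecewise linear function on the cone $\{(\alpha,m)\mid\alpha\geq0,\ 0\leq m_j\leq\alpha\}$. We first list its linear pieces.

\begin{definition}
A \textit{cell} is given by an integer $a\geq1$ and, for each $j$, integers $q_j\in\{a,a+1\}$ and $0<s_j<q_j$. Put $I=\{j\mid q_j=a\}$ and $J=\{j\mid q_j=a+1\}$. The \textit{vertices} of the cell are the classes $M\in\mathcal S_n$ with the following degrees, and we identify the cell with their convex hull.
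\[ \begin{array}{c|c|c|c}
 & M\cdot F & M\cdot R_j\ (j\in I) & M\cdot R_j\ (j\in J)\\\hline
\text{upper vertices} & a & s_j & s_j-1\text{ or }s_j\\
\text{lower vertices} & a-1 & s_j-1\text{ or }s_j & s_j-1
\end{array} \]
The \textit{normal} of the cell is the class $h$ with $h\cdot F=1$, $h\cdot R_j=s_j/q_j$ and
\begin{equation}\label{normal}
-K\cdot h=\frac{2n-\sum_js_j(q_j-s_j)}{a(a+1)}-2(g-1).
\end{equation}
We also write $\Gamma=a(a+1)h$.
\end{definition}

\begin{lemma}\label{tile}
The set $\mathcal S_n$ is the union of the cells. Every vertex satisfies $\chi(M)=n$, and the class $\Gamma$ is integral.
\end{lemma}

\begin{proof}
For each $j$ the points $(M\cdot R_j,M\cdot R_j')$ are the corners of one of the triangles on which $\psi$ is linear. So the cell lies in $\mathcal S_n$. Its slice at $\alpha=a-1+\theta$, for $0\leq\theta\leq1$, is the box with $m_j\in[s_j-1+\theta,s_j]$ for $j\in I$ and $m_j\in[s_j-1,s_j-1+\theta]$ for $j\in J$. As $q_j$ and $s_j$ vary, these intervals cover $[0,\alpha]$. This proves the first claim, and the second follows from \eqref{chi}.

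The number $\Gamma\cdot F$ is even, and $\Gamma\cdot R_j=s_j(q_j\pm1)\equiv s_j(q_j-s_j)$ modulo $2$. Hence $K\cdot\Gamma\equiv\sum_j\Gamma\cdot R_j$ modulo $2$, and $\Gamma$ is integral by \eqref{coords}.
\end{proof}

\section{Resolutions of Ideal Sheaves}

In this section we construct a regular pencil for each cell in the range of Theorem \ref{main}. We measure the positivity of a bundle $\mathcal V$ on $X$ by
\[ \kappa(\mathcal V)=-K\cdot c_1(\mathcal V)/\rk\mathcal V. \]
Twisting by $F$ increases $\kappa$ by $2$, and $\kappa(\sHom(\mathcal V,\mathcal W))=\kappa(\mathcal W)-\kappa(\mathcal V)$.

\subsection{\'Etale Covers}

Let $C'\to C$ be a connected \'etale Galois cover of degree $d$ and genus $g'=d(g-1)+1$, and let $f:X'\to X$ be the induced cover. Then $X'$ is a conic bundle, and Section \ref{conic} applies to it, with the $dk$ curves above $R_1,\dots,R_k$ in place of the $R_j$. For a line bundle $\Lambda$ on $X'$ we have $\kappa(f_*\Lambda)=-K_{X'}\cdot\Lambda/d$. For $t\in[0,1]^k$, let $f^*t\in[0,1]^{dk}$ be the vector that repeats each entry $d$ times.

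\begin{lemma}\label{descent}
We have $\nu_{X'}(f^*t)\geq d\,\nu_X(t)$.
\end{lemma}

\begin{proof}
Suppose $w_{f^*t}(\Sigma')<0$. The Galois translates of $\Sigma'$ have the same value of $w_{f^*t}$, so they all coincide by \eqref{two}. Thus $\Sigma'$ is the preimage of a section $\Sigma$ of $X$, and $w_{f^*t}(\Sigma')=d\,w_t(\Sigma)$.
\end{proof}

Put $c_0=2g+3+k-\nu_X(0)$, and let $X^\circ$ be the union of the smooth fibers.

\begin{lemma}\label{positive}
Let $\Lambda$ be a linear bundle on $X'$ with $\kappa(f_*\Lambda)\geq c_0$. Then $f_*\Lambda$ is globally generated and has $H^1=0$. Its sections take arbitrary values at any two distinct points of $X^\circ$.
\end{lemma}

\begin{proof}
By Lemma \ref{descent} and the Lipschitz property, $\nu_{X'}\geq d(\nu_X(0)-k)$ everywhere. By \eqref{delta} and \eqref{mumin}, the pushforward $V$ of $\Lambda$ to $C'$ has $\mu_{\min}(V)>2dg=2g'-2+2d$. So $H^1(V(-Y))=0$ for all effective $Y$ of degree at most $2d$. Sections of $\Lambda$ can therefore be prescribed on any $2d$ fibers. Finally, $\Lambda$ is globally generated on each fiber and separates points on the smooth ones.
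\end{proof}

Now take the Galois group to be $G=\Z/N\times\Z/N$, so $d=N^2$. Such covers exist because $g\geq1$. For each $j$, identify the set of curves above $R_j$ equivariantly with $G$. Fix a partition $\{1,\dots,k\}=I\sqcup J$ and a vector $t'\in[0,1]^k$ with entries in $\frac1N\Z$. Call $v\in\{0,1\}^{dk}$ \textit{admissible} if there are subsets $S_j\subseteq\Z/N$ of size $Nt_j'$ such that, above $R_j$, the vector $v$ is the indicator function of $S_j\times\Z/N$ for $j\in I$ and of $\Z/N\times S_j$ for $j\in J$. The next lemma rounds $f^*t'$ to an integer vector with a loss that is small compared to $d$.

\begin{lemma}\label{round}
There is an admissible $v$ with $\nu_{X'}(v)\geq d\,\nu_X(t')-N$.
\end{lemma}

\begin{proof}
Choose an admissible $v$ maximizing $\nu=\nu_{X'}(v)$. We may assume $\nu<-N$. Let $\Sigma$ be a section with $w_v(\Sigma)=\nu$. Let $v^*$ be obtained by exchanging an element of one set $S_j$ for an element of its complement, so that $|v-v^*|=2N$. By \eqref{two}, every other section $\Sigma'$ has
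\[ w_{v^*}(\Sigma')\geq w_v(\Sigma')-2N\geq-\nu-2N>\nu. \]
Since $\nu_{X'}(v^*)\leq\nu$, we must have $w_{v^*}(\Sigma)\leq w_v(\Sigma)$. An affine function on subsets of a fixed size that is not increased by any exchange is at its maximum. So $v$ maximizes $w_v(\Sigma)$ among admissible vectors. Their average is $f^*t'$, and hence $\nu\geq w_{f^*t'}(\Sigma)\geq d\,\nu_X(t')$ by Lemma \ref{descent}.
\end{proof}

\subsection{Regular Pencils}

Fix a cell, and a line bundle $L$ with $L\cdot F=a$ and $L\cdot R_j=s_j$ for all $j$. We say that a line bundle on $X$ or on $X'$ has \textit{type A} or \textit{type B} if its degrees are as follows.
\[ \begin{array}{c|c|c|c}
 & \text{on a fiber} & \text{above }R_j\ (j\in I) & \text{above }R_j\ (j\in J)\\\hline
\text{type A} & -1 & -1\text{ or }0 & 0\\
\text{type B} & 0 & 0 & 0\text{ or }1
\end{array} \]
If $P$ has type A and $Q$ has type B, then $P^{-1}\otimes Q$ is linear.

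\begin{definition}
The cell is \textit{good} if there are bundles $\cA,\cB$ on $X$ of ranks $a$, $a+1$ such that:
\begin{enumerate}
\item[(a)] after an \'etale base change of $C$, they become direct sums of line bundles of type A and of type B respectively;
\item[(b)] $c_1(\cA)=aL-\Gamma$ and $c_1(\cB)=(a+1)L-\Gamma$;
\item[(c)] $H^1(\sHom(\cA,\cB))=0$;
\item[(d)] there is a regular pencil of maps $\cA\to\cB$.
\end{enumerate}
\end{definition}

Given (a), the degrees in (b) say that exactly $s_j$ summands have nonzero degree on each curve above $R_j$. These are summands of $\cA$ if $j\in I$ and of $\cB$ if $j\in J$. Condition (b) also prescribes the numbers $\kappa_A=\kappa(\cA)$ and $\kappa_B=\kappa(\cB)$, and gives
\[ c_1(\sHom(\cA,\cB))=\Gamma,\qquad\kappa_B-\kappa_A=-K\cdot h. \]

\begin{proposition}\label{good}
A cell is good if $-K\cdot h\geq c_0+4$. For every $\epsilon>0$ there is an $a_\epsilon$, independent of $n$, such that every cell with $\delta(h)\geq\epsilon$ and $a\geq a_\epsilon$ is good.
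\end{proposition}

\begin{proof}
We prove the second statement, and obtain the first at the end. Choose $N$ so large that, with $d=N^2$,
\[ \frac2d\leq\frac\epsilon4,\qquad\epsilon d-(k+1)N\geq4,\qquad\frac\epsilon4\left(\frac N3-1\right)\geq c_0+2. \]
Fix a cover $f:X'\to X$ with group $G=(\Z/N)^2$, and put $a_\epsilon=2N^3$. For $a\geq a_\epsilon$ write $a=a_0+\ell d$ with $2a/N\leq a_0<2a/N+d$. Then $a_0+1\leq3a/N$, so
\begin{equation}\label{sizes}
a_0\geq3d,\qquad\frac{\ell d}{a_0+1}\geq\frac N3-1.
\end{equation}
We will take $\cA=\cA_0\oplus\cA_1^{\oplus\ell}$ and $\cB=\cB_0\oplus\cB_1^{\oplus\ell}$, where $\cA_1,\cB_1$ have rank $d$, and $\cA_0,\cB_0$ are sums of $a_0$ and $a_0+1$ line bundles.\\

\textit{Step 1: The blocks.} Let $t=t(h)$. Round each $t_j$ to $t_j'\in\frac1N\Z$, downwards if $t_j\leq\frac12$ and upwards otherwise. Let $v$ be given by Lemma \ref{round}. Choose line bundles $P$ of type A and $Q$ of type B on $X'$ such that $t(P^{-1}\otimes Q)=v$, and put $\cA_1=f_*P$, $\cB_1=f_*Q$. Twisting by a fiber of $X'$ changes $\kappa$ by $2/d$, so we can arrange that
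\[ \kappa(\cA_1)=\kappa_A+\epsilon_1,\qquad\kappa(\cB_1)=\kappa_B-\epsilon_2,\qquad\epsilon_1,\epsilon_2\in[\epsilon/4,\epsilon/2]. \]
We have $\sHom(\cA_1,\cB_1)=\bigoplus_{\tau\in G}f_*\Lambda_\tau$, where $\Lambda_\tau=\tau^*P^{-1}\otimes Q$ is linear. For $\tau=(\tau_1,\tau_2)$, admissibility shows that $t(\Lambda_\tau)$ is the translate of $v$ by $(\tau_1,0)$. Since $\nu_{X'}$ is $G$-invariant, \eqref{delta} gives
\[ 2\delta(\Lambda_\tau)\geq d(-K\cdot h-\epsilon)+d\left(\nu_X(t)-\frac kN\right)-N\geq\epsilon d-(k+1)N\geq4. \]
Now twist $Q$ by a general line bundle of degree zero on $C'$. By \eqref{mumin} and Lemma \ref{gg}, every $\Lambda_\tau$ becomes globally generated with $H^1=0$.\\

\textit{Step 2: The border.} The blocks supply $\ell d\,t_j'$ of the $s_j$ summands that must have nonzero degree above $R_j$. Put $r_j=q_j-\ell d$, which is the rank of $\cA_0$ for $j\in I$ and of $\cB_0$ for $j\in J$. The number still required is
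\[ s_j-\ell d\,t_j'=t_jr_j+\ell d(t_j-t_j'). \]
The last term has absolute value at most $a/N\leq r_j/2$, so by the direction of rounding this integer lies in $[0,r_j]$. We can therefore choose $\cA_0$ and $\cB_0$, sums of line bundles of types A and B, so that (b) holds modulo $F$. As $\Gamma$ is integral, twisting the summands by multiples of $F$ makes (b) hold exactly. By moving copies of $F$ from one summand to another, we may also assume that the values of $\kappa$ on the summands of $\cA_0$ differ by at most $2$, and likewise for $\cB_0$.

Averaging gives $\kappa(\cA_0)=\kappa_A-\epsilon_1\ell d/a_0$ and $\kappa(\cB_0)=\kappa_B+\epsilon_2\ell d/(a_0+1)$. By \eqref{sizes}, every summand of $\cA_0$ has $\kappa\leq\kappa_A-c_0$, and every summand of $\cB_0$ has $\kappa\geq\kappa_B+c_0$. Also $\kappa_B-\kappa_A\geq2\delta(h)\geq2\epsilon$. So Lemma \ref{positive}, for $f$ or for the trivial cover, applies to every summand of
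\[ \mathcal T=\sHom(\cA_0,\cB)\oplus\sHom(\cA_1^{\oplus\ell},\cB_0). \]
Together with Step 1, this proves (a), (b) and (c).\\

\textit{Step 3: The pencil.} A section of $(P^{-1}\otimes Q)\boxtimes\Oo(1)$ on $X'\times\P^1$ pushes forward to a pencil of maps $\cA_1\to\cB_1$. This pencil is invertible away from the image $Y\subseteq X\times\P^1$ of the zero locus. By global generation, $Y$ can be chosen to avoid any given finite set. Choosing $\ell$ such sections in turn, we may assume that any four of the divisors $Y_1,\dots,Y_\ell$ have empty intersection. The resulting block diagonal pencil $\Phi_1:\cA_1^{\oplus\ell}\to\cB_1^{\oplus\ell}$ has corank at most $3d\leq a_0$ everywhere.

Complete $\Phi_1$ to a pencil $\Phi:\cA\to\cB$ by a general section of $\mathcal T\boxtimes\Oo(1)$. At each point of $X\times\P^1$, the values of this section for which $\Phi$ is not injective have codimension at least two. Indeed, $\Phi$ is injective on $\cA_1^{\oplus\ell}$ unless the map $\ker\Phi_1\to\cB_0$ drops rank, which has codimension at least $a_0+2-\dim\ker\Phi_1\geq2$. If it is injective there, its cokernel has dimension $a_0+1$, and the map from $\cA_0$ to this cokernel drops rank in codimension two.

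Let $H,H'\subseteq X$ be distinct irreducible ample curves. Let $S$ be the finite set of points of $H\cup H'$ that lie on both curves or on a singular fiber. By the codimension bound, a general $\Phi$ is injective along $S\times\P^1$. For $x\in H\setminus S$, $x'\in H'\setminus S$ and $z\in\P^1$, Lemma \ref{positive} shows that dropping rank at both $(x,z)$ and $(x',z)$ has codimension at least four. These triples form a threefold, so a general $\Phi$ does this for none of them. Thus no member of the pencil drops rank at both a point of $H$ and a point of $H'$. Every curve in $X$ meets $H$ and $H'$, so the pencil is regular. This proves (d).\\

If $-K\cdot h\geq c_0+4$, take $\ell=0$ and choose $\cA=\cA_0$ and $\cB=\cB_0$ as in Step 2. Every summand of $\mathcal T=\sHom(\cA,\cB)$ has $\kappa\geq-K\cdot h-4\geq c_0$, and Step 3 applies with no blocks.
\end{proof}

\section{The Cone of Effective Divisors on $X^{[n]}$}

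\subsection{Free Curves and Interpolation Divisors}

Fix a good cell, with bundles $\cA,\cB$. We replace $L$ by the numerically equivalent bundle $\det\cB\otimes\det\cA^{-1}$. For a vertex $M$, let $M'$ be any line bundle whose class is $M-L$ modulo $\R F$. Comparing the two tables above, we find the following after an \'etale base change. For an upper vertex, $\cA\otimes M'$ is a sum of inverses of linear bundles. For a lower vertex, the same is true of $\cB\otimes M'$. Hence
\begin{equation}\label{acyclic}
R\pi_*(\cA\otimes M')=0\ \text{ ($M$ upper)},\qquad R\pi_*(\cB\otimes M')=0\ \text{ ($M$ lower)}.
\end{equation}
For the same reason, $\sHom(\cB,\cA)$ has no cohomology.

\begin{proposition}\label{curve}
For a good cell there is a free rational curve $\gamma$ in $X^{[n]}$ such that $D_n\cdot\gamma=D\cdot\Gamma$ for all $D$, and $(M_n+E)\cdot\gamma=0$ for every vertex $M$.
\end{proposition}

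\begin{proof}
Let $\gamma$ be given by the regular pencil. We first check that the subschemes $Z$ in \eqref{HB} have length $n$. Euler characteristics are multiplicative in \'etale covers, so we may compute with the summands in (a). By \eqref{square}, the difference of two summands of $\cA$, or of $\cB$, has square equal to minus the number of curves above the $R_j$ on which their degrees differ. With \eqref{mumin}, this gives
\begin{align*}
\chi(\cA,\cA)+\chi(\cB,\cB)&=(a^2+(a+1)^2)(1-g)-\textstyle\sum_js_j(q_j-s_j),\\
\chi(\cA,\cB)+\chi(\cB,\cA)&=-K\cdot\Gamma.
\end{align*}
The difference of these two lines is $\chi(\cI_Z,\cI_Z)=1-g-2\operatorname{length}(Z)$. By \eqref{normal}, the length is $n$.

Lemma \ref{degree} gives $D_n\cdot\gamma=D\cdot\Gamma$, so $\gamma$ is nonconstant. Let $M$ be a vertex. By \eqref{acyclic}, one of $\chi(\cA(M-L))$ and $\chi(\cB(M-L))$ is zero. By \eqref{HB}, they differ by $\chi(M)-n=0$. So both vanish, and $(M_n+E)\cdot\gamma=0$ by Lemma \ref{degree}.

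Let $\mathcal E$ be the bundle on $\P^1$ with fibers $\operatorname{Ext}^1(\cI_Z,\cI_Z)$. Since $X^{[n]}\times\Pic^0(X)$ is a moduli space of rank one torsion-free sheaves, $\gamma^*T_{X^{[n]}}$ is a direct summand of $\mathcal E$. We compute $\mathcal E$ from the complex
\[ \sHom(\cB,\cA)\boxtimes\Oo(-1)\to(\sEnd\cA\oplus\sEnd\cB)\boxtimes\Oo\to\sHom(\cA,\cB)\boxtimes\Oo(1). \]
The first term has no cohomology on $X$. Using (c), we obtain an exact sequence
\[ \Hom(\cA,\cB)\otimes\Oo(1)\to\mathcal E\to H^1(\sEnd\cA\oplus\sEnd\cB)\otimes\Oo\to0. \]
Hence $\mathcal E$ is nef and $\gamma$ is free.
\end{proof}

\begin{proposition}\label{theta}
For every vertex $M$ of a good cell, a positive multiple of $M_n+E$ is the class of an interpolation divisor.
\end{proposition}

\begin{proof}
Put $\mathcal W=\cB\otimes M'$ if $M$ is an upper vertex, and $\mathcal W=(\cA\otimes M')^\vee\otimes\omega_{X/C}$ if $M$ is a lower vertex. After an \'etale base change, $\mathcal W$ is a sum of line bundles of degree $0$ on fibers and of degree $-1$, $0$ or $1$ on the curves above the $R_j$. So $B=\pi_*\mathcal W$ is locally free and $R^1\pi_*\mathcal W=0$, and the same holds in families for deformations of $\mathcal W$. By \eqref{HB}, \eqref{acyclic} and relative duality,
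\begin{equation}\label{push}
R\pi_*(\cI_Z\otimes L\otimes M')\simeq B\ \text{ ($M$ upper)},\qquad\simeq B^\vee\ \text{ ($M$ lower)}.
\end{equation}

We claim that $\mathcal W$ can be deformed to make $B$ semistable. The bundle $\mathcal W$ is trivial on a general fiber. It follows that $H^2(X,\sEnd\mathcal W)=0$, so the stack of bundles on $X$ is smooth at $\mathcal W$. It also follows that $\pi_*\sEnd\mathcal W\to\sEnd B$ is generically an isomorphism, and so is surjective on $H^1$. This map on $H^1$ is the differential of $\mathcal W\mapsto\pi_*\mathcal W$, restricted to $H^1(C,\pi_*\sEnd\mathcal W)\subseteq H^1(X,\sEnd\mathcal W)$. The morphism of stacks is therefore smooth at $\mathcal W$. By (V1), every neighborhood of $\mathcal W$ contains a bundle with semistable pushforward.

Deforming $\mathcal W$ amounts to deforming one of $\cA,\cB$, and keeping fixed the one that appears in \eqref{acyclic}. By (c), a regular map $\cA\to\cB$ extends to a regular map for all nearby bundles. We may thus assume that \eqref{push} holds with $B$ semistable, for some $Z$ of length $n$ and some $L$ in the same numerical class.

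By (V2) there is a bundle $W$ on $C$ such that $V=\pi^*W\otimes L\otimes M'$ satisfies $H^*(\cI_Z\otimes V)=0$. Let $r=\rk V$. The class $c_1(V)/r$ equals $M$ modulo $\R F$. Numerically $\operatorname{ch}(V)=r\exp(c_1(V)/r)$, so $\chi(V)=rn$ gives $\chi(c_1(V)/r)=n$. By \eqref{chi}, $c_1(V)=rM$. The interpolation divisor of $V$ has class $r(M_n+E)$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that for large $n$, any cell containing a class $D$ with $D\cdot F>0$ and $\delta(D)\geq\epsilon$ is good. Put $\rho=2n/(a(a+1))$ and $c_1=c_0+4+2g+k$. If $\rho\geq c_1$, then \eqref{normal} gives $-K\cdot h\geq c_0+4$, and Proposition \ref{good} applies. Otherwise $a(a+1)>2n/c_1$, so $a$ is large. With $t=t(h)$, each vertex $M$ satisfies
\begin{gather*}
\frac{M\cdot F}a=1+O(1/a),\qquad\frac{M\cdot R_j}a=t_j+O(1/a),\\
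\frac{-K\cdot M}a=\rho-\sum_jt_j(1-t_j)-2(g-1)+O(1/a)=-K\cdot h+O(1/a),
\end{gather*}
with constants depending only on $X$. Hence $D/(D\cdot F)=h+O(1/a)$. By \eqref{delta}, $\delta(h)\geq\epsilon/2$ for large $n$, and Proposition \ref{good} applies again.\\

Now let $D$ be as in the theorem. Suppose that \eqref{ineq} fails. Then $D+bF\in\mathcal S_n$ for some $b>0$, and $\delta(D+bF)\geq\delta(D)$. So $D+bF$ lies in a good cell. The curve of Proposition \ref{curve} satisfies
\[ (D_n+E)\cdot\gamma=-b\,F\cdot\Gamma=-b\,a(a+1)<0, \]
and $D_n+E$ is not pseudo-effective.

Suppose that \eqref{ineq} holds. It fails for the zero class, so $\lambda D\in\mathcal S_n$ for some $0<\lambda\leq1$. Since $\delta(\lambda D)=\delta(D)$, the class $\lambda D$ lies in a good cell. By Proposition \ref{theta}, $\lambda D_n+E$ is a nonnegative combination of interpolation divisors. Moreover $K\cdot D<0$, so $D^2>0$ by \eqref{square}, and $D$ is big because $D\cdot F>0$. Therefore $D_n+E=(\lambda D_n+E)+(1-\lambda)D_n$ is pseudo-effective. If equality holds in \eqref{ineq}, we take $\lambda=1$, and the last statement follows from Propositions \ref{curve} and \ref{theta}.
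\end{proof}

\begin{proof}[Proof of Corollary \ref{facets}]
The curve $\gamma$ of a good cell is contracted by the Albanese map. So $\gamma^\perp$ contains the pullback of the nef cone of $\Pic^n(C)$, as well as the $(k+2)$-dimensional cone spanned by the classes $M_n+E$. It therefore cuts out a face of codimension one. Consider the cells with $J=\emptyset$ and $a(a+1)\leq2n/c_1$. They are good, and there are $(a-1)^k$ of them for each $a\geq2$. Their normals are distinct, because for fixed $t(h)$ the right side of \eqref{normal} is strictly decreasing in $a$. Summing over $a$ gives the bound.
\end{proof}

\subsection{Examples and Sharpness}\label{examples}

\begin{example}\label{general}
Let $Y\neq C\times\P^1$ be the projectivization of a semistable bundle, so that its sections have nonnegative self-intersection. Sections with square zero are pairwise disjoint, so there are at most two. A line bundle of degree $e\geq1$ on $C$ has at most $e$ independent sections. Hence sections of $Y$ with square $e$ move in a family of dimension at most $e$, and cannot contain $e+1$ general points. It follows that the blowup $X$ of $Y$ at $k$ general points has no negative section. Then $\nu_X=0$, and the hypothesis $\delta(D)\geq\epsilon$ reads $(K+2\epsilon F)\cdot D\leq0$.
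\end{example}

\begin{example}
Let $X=C\times\P^1$, and let $\sigma$ be the class of $C\times\{\mathrm{pt}\}$. The vertices are
\[ M_a=a\sigma+\left(\frac n{a+1}+g-1\right)F,\qquad a=0,1,2,\dots, \]
and the cell joining $M_{a-1}$ to $M_a$ has $\Gamma=a(a+1)\sigma+nF$. For large $n$, this cell is good whenever $n\geq(g-1+\epsilon)a(a+1)$. In that case every pseudo-effective class $x\sigma_n+yF_n+zE$ satisfies the sharp inequality
\[ nx+a(a+1)y\ \geq\ \bigl(2an+(g-1)a(a+1)\bigr)z. \]
\end{example}

We keep $X=C\times\P^1$ and assume $g\geq2$. For $Z\in X^{[n]}$ put $B_r(Z)=\pi_*\cI_Z((r-1)\sigma)$. When the corresponding $R^1\pi_*$ vanishes, as it does if $Z$ embeds in $C$, this bundle has rank $r$ and degree $-n$.

\begin{lemma}\label{stable}
If $n=rp$ with $r,p\geq2$, then $B_r(Z)$ is stable for general $Z$.
\end{lemma}

\begin{proof}
Take distinct $x_1,\dots,x_r\in\C$ and general effective divisors $Y_1,\dots,Y_r$ of degree $p$ on $C$, and let $Z_0=\bigcup Y_i\times\{x_i\}$. Evaluation at the $x_i$ identifies $\pi_*\Oo((r-1)\sigma)$ with $\Oo_C^{\oplus r}$, and $B_r(Z_0)$ with $\bigoplus\Oo(-Y_i)$. This bundle is semistable. Its subsheaves of slope $-p$ are the partial sums $B'$, and they satisfy $\Hom(B',B_r(Z_0)/B')=0$.

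Suppose the general $B_r(Z)$ is not stable. Then a component of the relative Quot scheme of subsheaves of slope $-p$ and of some rank between $1$ and $r-1$ surjects onto a neighborhood of $Z_0$. It is unramified at a point $B'$ above $Z_0$, and the base is smooth, so it is \'etale there. Hence $B'$ extends along every first order deformation of $Z_0$.

Choose $i,l$ such that $B'$ contains $\Oo(-Y_i)$ but not $\Oo(-Y_l)$, and move one point $(y,x_l)$ of $Z_0$ in the $\P^1$ direction. The deformation of $B'\subseteq\Oo^{\oplus r}$ has a component $\Oo(-Y_i)\to\Oo$ in the $l$-th factor. This component vanishes on $Y_l-y$, because those points do not move. It is nonzero at $y$, because the $i$-th Lagrange polynomial has a simple zero at $x_l$. So the degree one class $Y_i-(Y_l-y)$ is effective. But these classes sweep out a variety of dimension $\min\{g,2p-1\}\geq2$, a contradiction.
\end{proof}

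\begin{proof}[Proof of Theorem \ref{sharp}]
We have $D=\frac12(M_{a-1}+M_a)$, and the value of $K\cdot D$ follows from $K=-2\sigma+(2g-2)F$. Let $U\subseteq X^{[n]}$ be the open set where $A=B_a(Z)$ and $B=B_{a+1}(Z)$ are semistable and both higher direct images vanish. By Lemma \ref{stable}, $A$ and $B$ are stable for general $Z$. We claim that the fiber of the map $Z\mapsto(A,B)$, from $U$ to the product of the two moduli spaces, is quasi-affine when it passes through a very general point.

The resolution of the diagonal of $\P^1$ gives the relative Beilinson sequence
\[ 0\to\pi^*A(-\sigma)\xrightarrow{\ \Phi\ }\pi^*B\to\cI_Z(a\sigma)\to0. \]
Let $\mathbf P$ be the projective space of maps $\pi^*A(-\sigma)\to\pi^*B$, and $\mathbf P^\circ$ the open set of regular maps. Since $A$ and $B$ are stable, taking cokernels is a bijective morphism from $\mathbf P^\circ$ to the fiber. The fiber is smooth by generic smoothness, so this is an isomorphism. The claim is clear if $\mathbf P$ is a point or if $\mathbf P\setminus\mathbf P^\circ$ contains a hypersurface. Otherwise a general line through $\Phi$ is a regular pencil. By Lemma \ref{degree}, it gives a rational curve $\gamma$ through $Z$ with
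\[ -K_n\cdot\gamma=-K\cdot(a(a+1)\sigma+nF)=2n-2(g-1)a(a+1)\leq0. \]
This is impossible for very general $Z$, which proves the claim.\\

Now take bundles $W,W'$ on $C$ as in (V2) for $A$ and $B$ respectively, all of the same rank. Consider the products of the sections defining the interpolation divisors of $\pi^*W((a-1)\sigma)$ and $\pi^*W'(a\sigma)$. They are sections of one line bundle $\mathcal L$, whose class is a positive multiple of $D_n+E$. By (V2), their common zero locus is the complement of $U$. The morphism $\vartheta:U\to\P^m$ that they define is the map $Z\mapsto(A,B)$ followed by a finite map. By the claim, a very general fiber of $\vartheta$ is quasi-affine, and hence so is the generic fiber.

There is therefore a hypersurface $H\subseteq\P^m$ such that $U\setminus\vartheta^{-1}(H)$ is nonempty and has $2n$ algebraically independent regular functions. This open set is the nonvanishing locus in $X^{[n]}$ of a section of a power of $\mathcal L$. Its regular functions are ratios of sections of powers of $\mathcal L$, so $\mathcal L$ is big.
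\end{proof}

\end{document}
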